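# Counting Subinstances for Homomorphism-Closed Queries: A Dichotomy in Every Arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform reliability problem for a fixed Boolean query asks how many subsets of a given database satisfy the query. We prove that this problem is in FP or #P-hard for every homomorphism-closed query, in every arity. It is #P-hard whenever the query is not equivalent to a union of conjunctive queries, which proves a conjecture of Amarilli and Ceylan. We also give an unsafe union of conjunctive queries whose uniform reliability is in FP. Unless #P ⊆ FP, this answers a question of Kenig and Suciu negatively and refutes a conjecture of Amarilli.

## 1. Introduction

An *instance* is a finite set of relational facts. A Boolean query $Q$ is *homomorphism-closed* if every instance that receives a homomorphism from a model of $Q$ is a model. Examples are unions of conjunctive queries (UCQs), regular path queries and Datalog queries. Such a query is *unbounded* if it is not equivalent to a UCQ.

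For fixed $Q$ there are two basic problems.

* **Uniform reliability**, $\mathrm{UR}(Q)$: given an instance $D$, count the $S\subseteq D$ with $S\models Q$.
* **Probabilistic evaluation**, $\mathrm{PQE}(Q)$: compute the probability of $Q$ when each fact is kept independently with a given rational probability.

Up to normalization, UR is the case of PQE in which all probabilities are $1/2$.

### Best previous results

* Dalvi and Suciu [6] proved that, for every UCQ, PQE is in FP (the *safe* queries) or #P-hard (the *unsafe* queries).
* Kenig and Suciu [10] proved that unsafe UCQs remain hard with probabilities in $\{0,1/2,1\}$. They proved hardness of UR for a subclass, the final type-I queries, and asked whether it holds for all unsafe UCQs.
* Amarilli and Kimelfeld [3] proved a dichotomy for UR for conjunctive queries without self-joins.
* Amarilli and Ceylan [2] proved that PQE is #P-hard for unbounded queries on signatures of arity two. They conjectured the same for arbitrary arity.
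* Amarilli [1] strengthened this arity-two theorem to UR. He posed the classification of UR for all homomorphism-closed queries, and conjectured that everything except the safe UCQs is #P-hard.

To my knowledge, no dichotomy for UR was known even for UCQs of arity two.

### New results

All three theorems concern data complexity. Hardness is under polynomial-time Turing reductions, written $\le$.

**Theorem 1.** *For every homomorphism-closed query $Q$ on a finite signature, $\mathrm{UR}(Q)$ is in FP or #P-hard. More precisely, suppose $Q$ is not identically true. Then $\mathrm{UR}(Q)$ is in FP if $Q$ is stable (Section 5) and balanced (Section 7), and it is #P-hard otherwise.*

**Theorem 2.** *If $Q$ is homomorphism-closed and unbounded, then $\mathrm{UR}(Q)$ and $\mathrm{PQE}(Q)$ are #P-hard, in every arity.*

With [6], Theorem 2 completes the classification of PQE for homomorphism-closed queries, including all of Datalog: the queries equivalent to safe UCQs are in FP, and all others are #P-hard. For UR the boundary is different.

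**Theorem 3.** *There is a UCQ $Q_*$ of arity two such that $\mathrm{PQE}(Q_*)$ is #P-hard and $\mathrm{UR}(Q_*)$ is in FP.*

Balance is a rank-one condition on an infinite family of matrices. In arity two it reduces to finitely many matrices. I do not prove that it is decidable in general.

### The method

We use copying and interpolation, as in the *paired reductions* of Haak, Kontinen, Müller, Vollmer and Yang [9]. They attach a downward-closed side condition to a counting problem and reduce pairs to pairs, carrying the condition through Valiant's copying and interpolation [11].

We likewise pair an instance with a downward-closed side condition, called a frame. Each reduction pushes that condition to larger sets of elements. Either the chain ends at a trivial problem, or it stops at a pair where copying and interpolation prove hardness.

We also use Möbius inversion as in [6], a higher-arity version of the dissociation of [2], and the principle from [4, 7] that rank greater than one causes hardness. Our criterion is modelled on those for counting CSPs in [5, 8].

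## 2. Conventions and quoted results

Relation symbols have arities between $1$ and $r$, and queries have no constants. A UCQ is given by finitely many instances, its *disjuncts*. Its models are the instances that receive a homomorphism from some disjunct. We write $D\to D'$ if there is a homomorphism from $D$ to $D'$. Every instance is homomorphically equivalent to a *core*, an instance whose endomorphisms are all automorphisms.

The *support* of a fact is its set of elements. We write $S_\sigma$ for the facts of $S$ with support exactly $\sigma$, and $S_{>k}$ for those with support of size greater than $k$. We abbreviate $\sigma\cup\{a\}$ and $\sigma\setminus\{a\}$ to $\sigma+a$ and $\sigma-a$.

The proofs use three published results.

* **(V)** Counting the independent sets of a graph (equivalently, the models of a monotone 2CNF) is #P-hard [11].
* **(AK)** UR is #P-hard for $\exists x,y\,\bigl(\bigwedge_i L_i(x)\wedge\bigwedge_j E_j(x,y)\wedge\bigwedge_l R_l(y)\bigr)$ when all three conjunctions are nonempty and all symbols are distinct. This is a case of the main theorem of [3].
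* **(A)** UR is #P-hard for every unbounded homomorphism-closed query on a signature with arities at most two [1].

## 3. An interpolation lemma

Möbius inversion will produce vertex weights of both signs, so we need a hardness result that allows them.

**Lemma 4.** *Fix a rational $I\times J$ matrix $M$ with positive entries and rank at least two. Fix $\mu\in\mathbb Q^I$ and $\nu\in\mathbb Q^J$ with no zero entries. Fix positive vectors $\gamma\in\mathbb Q^I$ and $\eta\in\mathbb Q^J$, each with pairwise distinct entries. Given a simple bipartite graph $(U,U',E)$ and integers $i,j\ge0$ in unary, it is #P-hard to compute*

$$\sum_{\substack{s:U\to I\\ s':U'\to J}}\ \prod_{u\in U}\mu_{s_u}\gamma_{s_u}^i\prod_{v\in U'}\nu_{s'_v}\eta_{s'_v}^j\prod_{uv\in E}M(s_u,s'_v).\tag{1}$$

*Proof.* Write $J=\{1,\dots,n\}$ with $\eta_1>\dots>\eta_n$, and put $\theta=\max_l\eta_{l+1}/\eta_l<1$. Let $d$ be the least index for which
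$$m(c)=M(c,d)/M(c,1)$$
is not constant in $c$. It exists by the rank assumption, and $d\ge2$. Put $\varepsilon=(\nu_d/\nu_1)(\eta_d/\eta_1)^j$, so $\varepsilon=O(\theta^j)$.

*Step 1: extracting a quadratic statistic.* Consider a vertex of $U'$ whose neighbourhood $e\subseteq U$ has size one or two. Summing over its value gives the factor

$$A_e(s)=\nu_1\eta_1^j\prod_{u\in e}M(s_u,1)\cdot\Bigl(\kappa_{|e|}+\varepsilon\prod_{u\in e}m(s_u)+O(|\varepsilon|\theta^j)\Bigr).$$

Here $\kappa_{|e|}=1+O(\theta^j)$ collects the indices below $d$ and does not depend on $s$.

For a list $\mathcal E$ of at most $N$ such sets, define
$$A_{\mathcal E}(s)=\prod_{e\in\mathcal E}A_e(s),\qquad H_{\mathcal E}(s)=\sum_{e\in\mathcal E}\prod_{u\in e}m(s_u).$$
For large $j$ we have $A_{\mathcal E}(s)\neq0$ and
$$\log|A_{\mathcal E}(s)|=C+\log R(s)+\varepsilon H_{\mathcal E}(s)+O(N|\varepsilon|\theta^j),$$
where $C$ does not depend on $s$ and $R(s)$ is a product of at most $2N$ entries of $M$.

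Distinct values of $\log R$ differ by at least $2^{-O(N)}$. Distinct values of $H_{\mathcal E}$ differ by at least a positive constant, and $H_{\mathcal E}=O(N)$. Take $j=KN$ for a sufficiently large constant $K$. Then equal values of $A_{\mathcal E}$ force equal values of $R$, and hence equal values of $H_{\mathcal E}$.

This argument remains valid if each member of $\mathcal E$ receives its values from $I$ independently of the other members. The pair $(A_{\mathcal E},H_{\mathcal E})$ depends only on how many members receive each element of $I\cup I^2$. So in polynomial time we can list nonzero candidates covering all values of $A_{\mathcal E}$, each with its associated value of $H_{\mathcal E}$.

*Step 2: interpolation.* Give $s:U\to I$ the weight $\omega(s)=\prod_u\mu_{s_u}\gamma_{s_u}^i$. Given two lists $\mathcal E,\mathcal F$, create $a$ vertices of $U'$ for each member of $\mathcal E$ and $b$ vertices for each member of $\mathcal F$. Then (1) equals
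$$\sum_s\omega(s)A_{\mathcal E}(s)^aA_{\mathcal F}(s)^b.$$
Varying $a$ and $b$ gives a linear system whose matrix is a tensor product of two nonsingular Vandermonde matrices of polynomial size. Solving it gives the total weight of each pair of values $(A_{\mathcal E},A_{\mathcal F})$. By Step 1 we obtain the total weight of each value of $H_{\mathcal E}-H_{\mathcal F}$.

*Step 3: independent sets.* Given a graph $G$, let $U$ contain two vertices $v,\bar v$ for each vertex $v$ of $G$. Put
$$y_u=\frac{m(s_u)-\min m}{\max m-\min m}\in[0,1],$$
$$\Pi(s)=\sum_{v\in V(G)}\bigl(y_vy_{\bar v}+(1-y_v)(1-y_{\bar v})\bigr)+\sum_{uv\in E(G)}y_uy_v.$$
Up to a fixed nonzero factor and a known additive term, $\Pi$ equals $H_{\mathcal E}-H_{\mathcal F}$ for two lists of linear size. So we can compute the total weight of the $s$ with $\Pi(s)=0$.

Now $\Pi(s)=0$ exactly when $\{y_v,y_{\bar v}\}=\{0,1\}$ for all $v$ and $\{v\in V(G):y_v=1\}$ is independent. That total weight is therefore $(w_0w_1)^{|V(G)|}$ times the number of independent sets, where $w_0$ and $w_1$ are the sums of $\mu_c\gamma_c^i$ over the minimizers and the maximizers of $m$. Since the $\gamma_c$ are distinct, both sums are nonzero for a large enough fixed $i$. Apply (V). ∎

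## 4. Proof of Theorem 3

Let $Q_*$ be the union of the existential closures of

$$\begin{aligned}
&R(x)\wedge A_1(x,y)\wedge A_2(x,y),\\
&W(x,y)\wedge A_1(x,y)\wedge B_1(x,y),\\
&W(x,y)\wedge A_2(x,y)\wedge B_2(x,y),\\
&B_1(x,y)\wedge B_2(x,y)\wedge T(y).
\end{aligned}$$

**UR is in FP.** We count the subinstances of $D$ that violate $Q_*$. Let $\alpha_a,\beta_b\in\{0,1\}$ indicate whether $R(a)$ and $T(b)$ are kept. An indicator is fixed to $0$ if its fact is not in $D$.

Every match uses binary facts on a single ordered pair $(a,b)$, possibly with $a=b$. The count is therefore
$$\sum_{\alpha,\beta}\prod_{(a,b)}N_{ab}(\alpha_a,\beta_b),$$
where $N_{ab}$ counts the subsets of the binary facts on $(a,b)$ that create no match. We claim that $N_{ab}(\alpha,\beta)=f_{ab}(\alpha)g_{ab}(\beta)$ for some functions $f_{ab},g_{ab}$.

* If $D$ lacks $A_1(a,b)$ or $A_2(a,b)$, then $N_{ab}$ does not depend on $\alpha$.
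* If $D$ lacks $B_1(a,b)$ or $B_2(a,b)$, then $N_{ab}$ does not depend on $\beta$.
* If $D$ lacks only $W(a,b)$, then $N_{ab}=(4-\alpha)(4-\beta)$.
* Suppose $D$ has all five facts. A subset that keeps $W$ has three choices on $\{A_1,B_1\}$ and three on $\{A_2,B_2\}$. One of these nine choices is excluded if $\alpha=1$, and a different one if $\beta=1$. Hence
$$N_{ab}=(4-\alpha)(4-\beta)+(9-\alpha-\beta)=(5-\alpha)(5-\beta).$$

So the count equals
$$\prod_a\Bigl(\sum_{\alpha_a}\prod_bf_{ab}(\alpha_a)\Bigr)\cdot\prod_b\Bigl(\sum_{\beta_b}\prod_ag_{ab}(\beta_b)\Bigr),$$
which is computable in polynomial time.

**PQE is #P-hard.** Take an input to Lemma 4. Put all five binary facts on each edge, with probability $1$ for $W$ and $1/2$ for the others. Give $R(u)$ probability $2^i/(1+2^i)$ for $u\in U$, and give $T(v)$ probability $2^j/(1+2^j)$ for $v\in U'$. The probability that $Q_*$ fails is a known nonzero multiple of (1), with
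$$M=\begin{pmatrix}9&8\\8&7\end{pmatrix},\qquad \mu=\nu=(1,1),\qquad\gamma=\eta=(1,2).$$
Since $\det M=-1$, Lemma 4 applies. ∎

## 5. Unstable queries are hard

A *split* $(D,x,y,P)$ consists of an instance $D$, distinct elements $x,y$, and a set $P$ of other elements that occur only in facts containing both $x$ and $y$. Partition $D$ into four sets:

* $K$, the facts containing neither $x$ nor $y$;
* $L$, those containing $x$ but not $y$;
* $E$, those containing both;
* $R$, those containing $y$ but not $x$.

The *dissociation* of the split replaces $E$ by two copies. In the first, the elements of $P+y$ are renamed to fresh elements. In the second, the elements of $P+x$ are renamed to fresh elements.

**Definition.** A homomorphism-closed query is *stable* if every dissociation of a model is a model.

A split also defines a query of arity two. Take a unary symbol for each $f\in L\cup R$ and a binary symbol for each $f\in E$. For an instance $J$ on this signature, define $J^\sharp$ by the following replacements, in which subscripted elements are new:

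$$\begin{aligned}
f(a)&\mapsto f[x\to x_a] &&(f\in L),\\
f(b)&\mapsto f[y\to y_b] &&(f\in R),\\
f(a,b)&\mapsto f[x\to x_a,\ y\to y_b,\ p\to p_{ab}\text{ for }p\in P]&&(f\in E).
\end{aligned}$$

Define $Q^\flat$ by letting $J\models Q^\flat$ if and only if $K\cup J^\sharp\models Q$.

**Lemma 5.** *If $Q$ is homomorphism-closed, so is $Q^\flat$, and $\mathrm{UR}(Q^\flat)\le\mathrm{UR}(Q)$.*

*Proof.* A homomorphism $J\to J'$ acts on subscripts and gives $K\cup J^\sharp\to K\cup J'^\sharp$.

The replacement is a bijection from $J$ to $J^\sharp$, and $J^\sharp$ is disjoint from $K$. So we must count the models of $Q$ inside $K\cup J^\sharp$ that contain all of $K$. By inclusion–exclusion their number is
$$\sum_{K'\subseteq K}(-1)^{|K\setminus K'|}\,\#\{S\subseteq K'\cup J^\sharp:S\models Q\}.$$
The set $K$ is fixed, so this takes a constant number of oracle calls. ∎

**Proposition 6.** *If $Q$ is homomorphism-closed and not stable, then $\mathrm{UR}(Q)$ is #P-hard.*

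*Proof.* Take a split of a model whose dissociation is not a model, and let $Q'=Q^\flat$. Put
$$J_0=\{f(1):f\in L\}\cup\{f(1,2):f\in E\}\cup\{f(2):f\in R\}.$$
Obtain $J_1$ by replacing each $f(1,2)$ with $f(1,3)$ and $f(4,2)$. Then $J_0\models Q'$ and $J_1\not\models Q'$.

If $Q'$ is unbounded, apply (A) and Lemma 5. So suppose $Q'$ is a UCQ. Among its disjuncts that map to $J_0$, choose one that is minimal in the homomorphism preorder, and let $q$ be its core. Then
$$S\models Q'\text{ and }S\to q\quad\Longrightarrow\quad q\to S.\tag{2}$$
Indeed, some disjunct maps to $S$, hence to $q$, and by minimality $q$ maps to that disjunct.

We claim that $q$ has two elements whose sets of facts are neither disjoint nor nested. Suppose not. Then each connected component of $q$ has an element $z$ that occurs in all its facts: take one whose set of facts is maximal. Fix $h:q\to J_0$.

* If $h(z)=1$, the component consists of facts $f(z)$ with $f\in L$ and facts $f(z,v)$ with $v\ne z$. Send $z$ to $1$ and the other elements to $3$.
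* If $h(z)=2$, symmetrically send $z$ to $2$ and the other elements to $4$.

This gives $q\to J_1$, a contradiction.

So there is a split $(q,x,y,\varnothing)$ whose parts $L,E,R$ are all nonempty. Form $(Q')^\flat$ from this new split, and suppose $K\cup J^\sharp\models Q'$. Forgetting subscripts is a homomorphism $\pi:K\cup J^\sharp\to q$, so (2) gives $g:q\to K\cup J^\sharp$.

Since $q$ is a core, $\pi g$ is an automorphism. Replacing $g$ by $g(\pi g)^{-1}$, we may assume that $\pi g$ is the identity. Then $g(x)=x_a$ and $g(y)=y_b$ for some $a,b$, and $g$ fixes all other elements. Hence $J$ satisfies
$$\exists a,b\ \Bigl(\bigwedge_{f\in L}f(a)\wedge\bigwedge_{f\in E}f(a,b)\wedge\bigwedge_{f\in R}f(b)\Bigr).$$
Conversely, if $J$ satisfies this query, then $K\cup J^\sharp$ contains a copy of $q$. Thus $(Q')^\flat$ is exactly this query. Apply (AK), and Lemma 5 twice. ∎

## 6. Stable queries are UCQs

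In higher arity, a dissociation can create new overlaps between facts. We control this by alternating dissociations with homomorphisms.

A *block system* on a finite set $V$ is an instance $D=\bigcup_{\varnothing\ne\rho\subseteq V}\Gamma_\rho$ with two properties:

* the support of every fact of $\Gamma_\rho$ meets $V$ in exactly $\rho$;
* each element outside $V$, called *private*, occurs in only one block $\Gamma_\rho$.

**Lemma 7.** *Let $Q$ be stable and let the block system $D$ be a model. Let $\sigma$ be maximal under inclusion with $\Gamma_\sigma\neq\varnothing$, and suppose $|\sigma|\ge2$. Delete $\Gamma_\sigma$. For each $a\in\sigma$, add to $\Gamma_{\sigma-a}$ a copy of $\Gamma_\sigma$ in which $a$ and the private elements are renamed to fresh elements. The resulting block system is a model.*

*Proof.* For nonempty $A\subseteq\sigma$, let $\mathrm{St}(A)=\bigcup_{\rho\supseteq A}\Gamma_\rho$. For $a\in A$, let $\mathrm{St}(A)^a$ be a copy in which $a$ is renamed to a new element $a'$ and the private elements are renamed to fresh ones. Put
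$$D^{(A)}=(D\setminus\Gamma_\sigma)\cup\bigcup_{a\in A}\mathrm{St}(A)^a.$$
By maximality $\mathrm{St}(\sigma)=\Gamma_\sigma$, so $D^{(\sigma)}$ is the instance in the statement. We show by induction on $|A|$ that every $D^{(A)}$ is a model.

For $A=\{a\}$, send $a$ to $a'$, send the private elements of $\mathrm{St}(A)$ to their copies, and fix everything else. This gives $D\to D^{(A)}$.

Now suppose $D^{(A)}$ is a model and $u\in\sigma\setminus A$. For $a\in A$, the facts containing both $a'$ and $u$ are exactly the copy of $\mathrm{St}(A+u)$ inside $\mathrm{St}(A)^a$. Dissociate at $(a',u)$, taking for $P$ the copied private elements of $\mathrm{St}(A+u)$. Do this for each $a\in A$ in turn. These operations affect disjoint sets of facts, and by stability the result is a model.

Each $\mathrm{St}(A)^a$ has now become three pieces, with disjoint sets of copied private elements:

1. a copy of $\mathrm{St}(A)\setminus\mathrm{St}(A+u)$, with $a'$ in place of $a$;
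2. a copy of $\mathrm{St}(A+u)$, with $a'$ in place of $a$ and a fresh $u_a$ in place of $u$;
3. a copy of $\mathrm{St}(A+u)$, with a fresh $a''$ in place of $a$.

Fix $V$ and the elements of $D\setminus\Gamma_\sigma$, and map
$$a'\mapsto a,\qquad u_a\mapsto u',\qquad a''\mapsto a'\qquad(a\in A).$$
Map copied private elements to their counterparts. This sends piece 1 into $D\setminus\Gamma_\sigma$, because $\Gamma_\sigma\subseteq\mathrm{St}(A+u)$. It sends piece 2 onto $\mathrm{St}(A+u)^u$ and piece 3 onto $\mathrm{St}(A+u)^a$. So $D^{(A+u)}$ receives a homomorphism from a model. ∎

For an instance $S$ and a set $\sigma$ with $|\sigma|\le r$, define by downward induction
$$T_\sigma(S)=S_\sigma\cup\bigcup_{a\notin\sigma}\widetilde T_{\sigma+a}(S).$$
The tilde denotes a copy in which all elements outside $\sigma$ are renamed to fresh ones, separately for each $a$. The union over $a$ is empty when $|\sigma|=r$.

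**Corollary 8.** *If $Q$ is stable and $S\models Q$, then $T_\varnothing(S)\models Q$.*

*Proof.* Start with the blocks $\Gamma_\rho=S_\rho$. Apply Lemma 7 to the nonempty blocks in order of decreasing $|\sigma|$, down to $|\sigma|=2$. When $\sigma$ is reached, its block is a copy of $T_\sigma(S)$. At the end we have the disjoint union of the $T_{\{a\}}(S)$, which is isomorphic to $T_\varnothing(S)$. ∎

### Types

Define finite sets $B_\sigma$ of formulas, called *branches*, by downward induction. If $|\sigma|=r$, let $B_\sigma=\varnothing$. Otherwise $B_\sigma$ consists of the formulas
$$\exists v\notin\sigma\ \bigwedge\Psi,$$
where $\Psi$ is a nonempty set whose members are facts with support $\sigma+v$ or branches in $B_{\sigma+v}$. Formulas are identified up to renaming bound variables.

Let $t_\sigma(S)$ be the set of branches in $B_\sigma$ that are true in $S$. For a set $X$ of facts with support $\sigma+a$ and branches in $B_{\sigma+a}$, put
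$$\partial_aX=\Bigl\{\exists v\notin\sigma\ \bigwedge\Psi[a\to v]\ :\ \varnothing\ne\Psi\subseteq X\Bigr\}.$$
By definition, for $|\sigma|<r$,
$$t_\sigma(S)=\bigcup_{a\notin\sigma}\partial_a\bigl(S_{\sigma+a}\cup t_{\sigma+a}(S)\bigr).\tag{3}$$

We use two consequences of (3).

* **(T1)** The set $t_\sigma(S)$ is monotone in $S$. It depends only on the facts whose support properly contains $\sigma$, and it is empty exactly when there are none. This follows by downward induction.
* **(T2)** If $S$ and $S'$ share no element outside $\sigma$, then $t_\sigma(S\cup S')=t_\sigma(S)\cup t_\sigma(S')$. Indeed, each $a$ in (3) occurs in at most one of the two instances.

**Proposition 9.** *Let $Q$ be stable. If $S\models Q$ and $t_\varnothing(S)\subseteq t_\varnothing(S')$, then $S'\models Q$. Moreover, $Q$ is equivalent to a UCQ.*

*Proof.* We claim that a bijection $\varphi:\sigma\to\sigma'$ carrying $S_\sigma\cup t_\sigma(S)$ into $S'_{\sigma'}\cup t_{\sigma'}(S')$ extends to a homomorphism $T_\sigma(S)\to S'$. We use downward induction on $|\sigma|$.

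The facts of $S_\sigma$ are mapped correctly by hypothesis. If $T_{\sigma+a}(S)$ is nonempty, then so is $X=S_{\sigma+a}\cup t_{\sigma+a}(S)$. The branch formed from all of $X$ lies in $t_\sigma(S)$, so its image under $\varphi$ has a witness $b\notin\sigma'$ in $S'$. Apply the induction hypothesis to $\varphi$ extended by $a\mapsto b$. The copies for different $a$ share only $\sigma$, so these maps combine. This proves the claim.

In particular, $t_\varnothing(S)\subseteq t_\varnothing(S')$ implies $T_\varnothing(S)\to S'$. Corollary 8 now gives the first assertion.

For the second, choose one model $S$ for each of the finitely many values that $t_\varnothing$ takes on models. The instances $T_\varnothing(S)$ are models, and every model receives a homomorphism from one of them. ∎

**Proof of Theorem 2.** By Proposition 9 an unbounded query is not stable. Apply Proposition 6. ∎

## 7. The dichotomy for stable queries

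Fix a stable query $Q$ that is false on the empty instance.

### 7.1 Frames

We define *$k$-frames* on a finite set $V$ by induction on $k=0,\dots,r$. A $0$-frame is just $V$. A $k$-frame gives each $\rho\subseteq V$ with $|\rho|<k$ a label $(F_\rho,s_\rho)$, subject to the condition in (e) below. Here $F_\rho$ is a set of facts with support $\rho$, and $s_\rho\subseteq B_\rho$ is called the *spin* of $\rho$.

Suppose $k$-frames have been defined. Let $\Phi$ be one, let $\tau\subseteq V$ have size $k$, and let $\Phi|\tau$ denote the labels of the proper subsets of $\tau$.

**(a) Allowed sets.** Let $X$ consist of facts with support $\tau$ and branches in $B_\tau$.

* If $k=0$, call $X$ *allowed* if $X\subseteq t_\varnothing(S)$ for some non-model $S$.
* If $k\ge1$, call $X$ *allowed* if $\partial_aX\subseteq s_{\tau-a}$ for all $a\in\tau$.

The empty set is allowed, and subsets of allowed sets are allowed.

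**(b) Legal instances.** An instance $S$ on $V$ whose supports have size at least $k$ is *$\Phi$-legal* if $S_\tau\cup t_\tau(S)$ is allowed for every $k$-set $\tau\subseteq V$. The empty instance is legal, and subinstances of legal instances are legal.

For $k=0$, legality means $S\not\models Q$, by Proposition 9. For $k\ge1$, it means $t_\rho(S)\subseteq s_\rho$ for all $(k-1)$-sets $\rho\subseteq V$, by (3).

The remaining definitions are for $k<r$.

**(c) Pendants.** A *pendant* at $\tau$ consists of a $k$-frame $\Phi'$ on a superset of $\tau$ with $\Phi'|\tau=\Phi|\tau$, together with a $\Phi'$-legal instance $\Gamma$ all of whose supports properly contain $\tau$. Let $\Theta_\tau$ be the set of all values $t_\tau(\Gamma)$ of pendants. It contains $\varnothing$, and all its members are allowed.

**(d) Weights.** Given a set $F$ of facts with support $\tau$, let
$$h_\tau(t)=\#\{F'\subseteq F:\ F'\cup t\text{ is allowed}\}.$$
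By Möbius inversion on the finite poset $(\Theta_\tau,\subseteq)$, there are unique integers $\mu_\tau(c)$ such that
$$h_\tau(t)=\sum_{c\in\Theta_\tau,\ c\supseteq t}\mu_\tau(c)\qquad(t\in\Theta_\tau).\tag{4}$$
Let $\Lambda_\tau=\{c\in\Theta_\tau:\mu_\tau(c)\ne0\}$. It is nonempty because $h_\tau(\varnothing)\ge1$.

**(e) The next frame.** A $(k+1)$-frame is a $k$-frame together with a label $(F_\tau,s_\tau)$ for each $k$-set $\tau$. We require $s_\tau\in\Lambda_\tau$, where $\Lambda_\tau$ is computed with $F=F_\tau$.

All these definitions commute with renaming elements. The data $\Theta_\tau,h_\tau,\mu_\tau,\Lambda_\tau$ depend only on $\Phi|\tau$ and $F$. Up to renaming there are finitely many possibilities, so our algorithms can store these data, and a fixed choice of pendants, in constant-size tables.

We also have an **extension property**: any valid labelling of a downward-closed family of sets of size less than $k$ extends to a $k$-frame in polynomial time. Label the missing sets in order of increasing size, using $F=\varnothing$ and any spin from the nonempty set $\Lambda$.

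### 7.2 The paired problems

An *input of level $k$* is a pair $(\Phi,D)$, where $\Phi$ is a $k$-frame on $V$ and $D$ is an instance on $V$ whose supports have size at least $k$. The problem $\mathcal P_k$ is to compute
$$Z(\Phi,D)=\#\{S\subseteq D:\ S\text{ is }\Phi\text{-legal}\}.$$
Always $Z(\Phi,D)\ge1$.

The problem $\mathcal P_0$ counts non-models, so it is equivalent to $\mathrm{UR}(Q)$. The problem $\mathcal P_r$ is in FP, because legality at level $r$ constrains each $S_\tau$ separately.

Fix an input of level $k<r$, and use $F=D_\tau$ in (d) for every $k$-set $\tau$. For $s\in\prod_\tau\Lambda_\tau$, let $\Phi+s$ be the $(k+1)$-frame with new labels $(D_\tau,s_\tau)$. Define
$$w(s)=Z(\Phi+s,D_{>k})\prod_\tau\mu_\tau(s_\tau).\tag{5}$$
Every $w(s)$ is nonzero, though it may be negative.

**Lemma 10.** $Z(\Phi,D)=\sum_sw(s)$.

*Proof.* Choose $S\subseteq D_{>k}$ first and then the facts with support of size $k$. This gives
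$$Z(\Phi,D)=\sum_{S\subseteq D_{>k}}\prod_\tau h_\tau(t_\tau(S)).$$
It therefore suffices to prove, for each such $S$, that
$$\prod_\tau h_\tau(t_\tau(S))=\prod_\tau\ \sum_{c\in\Lambda_\tau,\ c\supseteq t_\tau(S)}\mu_\tau(c).$$

If $S$ is $\Phi$-legal, its facts containing $\tau$ form a pendant at $\tau$. So $t_\tau(S)\in\Theta_\tau$ for every $\tau$, and (4) applies to each factor.

If $S$ is not legal, some $t_\tau(S)$ is not allowed. Then $h_\tau(t_\tau(S))=0$ and no member of $\Theta_\tau$ contains $t_\tau(S)$. Both sides vanish. ∎

To *attach* a pendant $(\Phi',\Gamma)$ at $\tau$, first rename its elements outside $\tau$ to fresh ones. Then extend the labels of $\Phi$ and $\Phi'$ to a $k$-frame on the union, and replace $D$ by $D\cup\Gamma$. The *vector* of the pendant is
$$\gamma(c)=\#\{\Gamma'\subseteq\Gamma:\ t_\tau(\Gamma')\subseteq c\}\qquad(c\in\Lambda_\tau).$$
Its entries are positive integers.

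**Lemma 11.**

1. *Attaching a pendant at $\tau$, and summing over the spins of the new $k$-sets, replaces $w(s)$ by $w(s)\gamma(s_\tau)$.*
2. *The pendant vectors at $\tau$ span $\mathbb Q^{\Lambda_\tau}$.*
3. *Some entrywise product of pendant vectors at $\tau$ has pairwise distinct entries.*

*Proof.* (1) The old $k$-sets keep their data $\mu$ and $\Lambda$. Let $S\subseteq D_{>k}$ and $\Gamma'\subseteq\Gamma$. By (T1) and (T2),
$$t_\rho(S\cup\Gamma')=\begin{cases}t_\tau(S)\cup t_\tau(\Gamma')&\text{if }\rho=\tau,\\ t_\rho(S)&\text{if }\rho\ne\tau\text{ is old},\\ t_\rho(\Gamma')&\text{if }\rho\text{ is new}.\end{cases}$$
The instance $\Gamma'$ is legal in the enlarged frame, so $t_\rho(\Gamma')\in\Theta_\rho$. No fact of $D\cup\Gamma$ has a new $k$-set $\rho$ as its support. By (4), summing over the spin of such a $\rho$ therefore gives $h_\rho(t_\rho(\Gamma'))=1$. The only remaining condition on $\Gamma'$ is $t_\tau(\Gamma')\subseteq s_\tau$, which gives the factor $\gamma(s_\tau)$.

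(2) Subinstances of pendants are pendants. By inclusion–exclusion over the subsets of $\Gamma$, the span contains the function $c\mapsto\mathbf 1[t\subseteq c]$ for every $t\in\Theta_\tau$. The functions with $t\in\Lambda_\tau$ form a unitriangular matrix.

(3) Let $\gamma_1,\dots,\gamma_m$ be spanning pendant vectors. For $c\neq c'$, the equation $\sum_ln_l\log(\gamma_l(c)/\gamma_l(c'))=0$ defines a proper hyperplane. Choose $n\in\mathbb N^m$ outside these finitely many hyperplanes, and take $\prod_l\gamma_l^{n_l}$. ∎

### 7.3 Balance

For an input of level $k$ and distinct $k$-sets $\sigma,\tau$, define the $\Lambda_\sigma\times\Lambda_\tau$ matrix
$$w_{\sigma\tau}(c,d)=\sum_{s:\ s_\sigma=c,\ s_\tau=d}w(s).$$
Its entries sum to $Z(\Phi,D)$, so it is not the zero matrix.

**Definition.** Level $k$ is *balanced* if $w_{\sigma\tau}$ has rank one for every input of level $k$ and all $\sigma\ne\tau$. The query $Q$ is *balanced* if all levels $k<r$ are balanced.

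Level $0$ is always balanced, since there is only one $0$-set.

**Lemma 12.** *If level $k$ is balanced, then $\mathcal P_k\le\mathcal P_{k+1}$ and $\mathcal P_{k+1}\le\mathcal P_k$.*

*Proof.* Write $Z=Z(\Phi,D)$ and $p_\tau(c)=Z^{-1}\sum_{s:s_\tau=c}w(s)$, so that $\sum_cp_\tau(c)=1$. We first show that
$$w(s)=Z\prod_\tau p_\tau(s_\tau).\tag{6}$$

Fix $\sigma$. Balance gives $w_{\sigma\tau}(c,d)=Zp_\sigma(c)p_\tau(d)$ for each $\tau\neq\sigma$. By Lemma 11(1), attaching a pendant at $\tau$ therefore leaves $p_\sigma$ unchanged. The result is again an input of level $k$, so we may repeat. Thus, for every $c\in\Lambda_\sigma$ and all choices of pendant vectors $\gamma_\tau$,
$$\sum_s\bigl(\mathbf 1[s_\sigma=c]-p_\sigma(c)\bigr)\,w(s)\prod_{\tau\ne\sigma}\gamma_\tau(s_\tau)=0.$$
By Lemma 11(2), the products $\prod_{\tau\neq\sigma}\gamma_\tau$ span all functions of $(s_\tau)_{\tau\ne\sigma}$. Hence
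$$w(s)=p_\sigma(s_\sigma)\sum_{c}w(s[\sigma\to c]),$$
where $s[\sigma\to c]$ is $s$ with the spin of $\sigma$ changed to $c$. Applying this identity to each $\sigma$ in turn proves (6).

*Reducing $\mathcal P_k$ to $\mathcal P_{k+1}$.* Choose any $s$. Since $w(s)\neq0$, equation (6) gives
$$Z=w(s)\prod_\tau\ \sum_{c\in\Lambda_\tau}\frac{w(s[\tau\to c])}{w(s)}.$$
This uses $O(|V|^k)$ values of $w$. By (5), each takes one call to $\mathcal P_{k+1}$.

*Reducing $\mathcal P_{k+1}$ to $\mathcal P_k$.* Every input of level $k+1$ has the form $(\Phi+s,D_{>k})$: to obtain $D$, add the facts $F_\tau$ stored in the labels of the $k$-sets. One call to $\mathcal P_k$ gives $Z$.

Attaching a pendant with vector $\gamma$ at $\tau$ gives the value $Z\sum_c\gamma(c)p_\tau(c)$. By Lemma 11(2), a constant number of such calls determines $p_\tau$. Do this for each $\tau$ separately. Then (5) and (6) give
$$Z(\Phi+s,D_{>k})=Z\prod_\tau\frac{p_\tau(s_\tau)}{\mu_\tau(s_\tau)}.\qquad∎$$

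**Lemma 13.** *If level $k$ is not balanced, then $\mathcal P_k$ is #P-hard.*

*Proof.* Fix an input $(\Phi,D)$ on $V$ and $k$-sets $\sigma\ne\tau$ such that $w_{\sigma\tau}$ has rank at least two. Write
$$w_{\sigma\tau}(c,d)=\mu_\sigma(c)\mu_\tau(d)M(c,d).$$
Then $M$ also has rank at least two. Summing over the other spins as in Lemma 10 gives
$$M(c,d)=\sum_S\ \prod_{\rho\ne\sigma,\tau}h_\rho(t_\rho(S)),$$
where $S$ ranges over the $\Phi$-legal subsets of $D_{>k}$ with $t_\sigma(S)\subseteq c$ and $t_\tau(S)\subseteq d$. All terms are nonnegative, and the term $S=\varnothing$ is positive. So $M$ has positive entries.

Let $(U,U',E)$ be a simple bipartite graph, and put $C=\sigma\cap\tau$. Build a new ground set as follows.

* For $u\in U$, take a copy $\sigma_u$ of $\sigma$ that keeps $C$ and has all other elements fresh.
* For $v\in U'$, take a copy $\tau_v$ of $\tau$ in the same way.
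* For each edge $e=uv$, take a copy $V_e$ of $V$ in which $\sigma$ becomes $\sigma_u$, $\tau$ becomes $\tau_v$, and all other elements are fresh.

Copy onto each of these sets the corresponding facts of $D$ and labels of $\Phi$. The copies agree on overlaps. Extend the labels to a $k$-frame.

Because the graph is simple, two distinct sets $V_e$ intersect in some $\sigma_u$, some $\tau_v$, or $C$. This has three consequences.

* Each fact with support of size greater than $k$ lies on exactly one $V_e$.
* Each $k$-set other than the $\sigma_u$ and $\tau_v$ lies in at most one $V_e$.
* By (T1) and (T2), a condition $t_{\sigma_u}(S)\subseteq c$ holds if and only if it holds separately on each $V_e$ with $u\in e$. The same is true for $\tau_v$.

Apply Lemma 10 to the new input, and fix the spins of all $\sigma_u$ and $\tau_v$. By these three observations, the remaining sum factors over the edges, and the edge $uv$ contributes $M(s_{\sigma_u},s_{\tau_v})$. Any remaining $k$-set that lies in no $V_e$ carries no facts and contributes $h(\varnothing)=1$. The answer is therefore (1), with $\mu=\mu_\sigma$, $\nu=\mu_\tau$ and $i=j=0$.

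By Lemma 11(3), there are fixed collections of pendants at $\sigma$ and at $\tau$ whose product vectors $\gamma$ and $\eta$ each have distinct entries. Attach $i$ copies of the first collection at every $\sigma_u$, and $j$ copies of the second at every $\tau_v$. By Lemma 11(1), this realizes (1) for arbitrary $i,j$, in polynomial time. Lemma 4 completes the proof. ∎

### 7.4 Proof of Theorem 1

If $Q$ holds on the empty instance, then it is identically true and the answer is $2^{|D|}$. If $Q$ is not stable, Proposition 6 gives hardness. So assume that $Q$ is stable and false on the empty instance.

If $Q$ is balanced, Lemma 12 gives
$$\mathrm{UR}(Q)\le\mathcal P_0\le\mathcal P_1\le\dots\le\mathcal P_r\in\mathrm{FP}.$$
The number of reductions is a constant, so $\mathrm{UR}(Q)$ is in FP.

Otherwise, let $k$ be the least level that is not balanced. Lemma 12 gives
$$\mathcal P_k\le\mathcal P_{k-1}\le\dots\le\mathcal P_0\le\mathrm{UR}(Q),$$
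and $\mathcal P_k$ is #P-hard by Lemma 13. ∎

**Remark.** For $r=2$, only level $1$ matters. By (T2), $Z(\Phi+s,D_{>1})$ is then a product over pairs $\{a,b\}$ of factors $M_{ab}(s_{\{a\}},s_{\{b\}})$, where $M_{ab}$ is the matrix $M$ of the input restricted to $\{a,b\}$. If all these matrices have rank one, then $w$ is a product of functions of single spins. So balance need only be checked on inputs with two elements, of which there are finitely many up to renaming.
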